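\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\sa}{s_{\parallel}}
\newcommand{\st}{s_{\perp}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gravitomagnetic clock effect through third order in spin\\
for test particles with arbitrary spin orientation in a Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the gravitomagnetic clock effect from the nonlinear
Mathisson-Papapetrou-Dixon equations with the Mathisson-Pirani condition, for
every spin orientation and every stable orbital radius in a Kerr metric. We
prove that these equations have exact nonhelical solutions in which a tilted
spin precesses and the particle bobs periodically about the equatorial plane.
They exist for all small spins outside a set of density zero. For two
counter-revolving particles with the same mean radius $r$ we find
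$t_+-t_-=4\pi a+6\pi\sa+12\pi a[(\kappa-1)\sa^2-\kappa\st^2/2]/r^2+O(s^3)$,
with no expansion in $M/r$ or $a$. Here $s$ is the spin per unit mass, $\sa$ is
the action variable of its precession, $\st^2=s^2-\sa^2$, and $\kappa$ is the
spin-induced quadrupole coefficient. For a pole-dipole particle we give the
complete third order, and an algebraic law for the period that holds to all
orders in $\sa$ with an error of order $\st^4$.
\end{abstract}

\maketitle

\section{Introduction}

Two particles that follow the same circle in opposite senses around a rotating
mass have different periods. This is the clock effect of Cohen and Mashhoon
\cite{cm}. For equatorial Kerr geodesics the coordinate periods differ by
exactly $4\pi a$. Velandia and Tejeiro \cite{vt} asked how this changes for a
spin of unrestricted orientation that obeys the full Mathisson-Papapetrou-Dixon
(MPD) equations with the Mathisson-Pirani (MP) condition. They reported one
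numerical value, for $a=M$ and $r=10M$. Here we treat their problem
analytically.

Related work falls into four groups. The first computes the clock effect at
first order in spin. Bini \textit{et al.} \cite{bfg} and Faruque \cite{far} take
aligned spins, and Mashhoon and Singh \cite{ms} allow a tilt. Li \textit{et al.}
\cite{li} treat eccentric binaries at leading spin-orbit order. They show that
the answer depends on the spin condition and on how the two orbits are paired.

The second group solves for the motion at first order in spin. Tanaka
\textit{et al.} \cite{tan} found the nearly circular orbit with a tilted spin.
Generic orbits and their frequencies are now known in closed form \cite{sw}.

The third group goes beyond first order with an aligned spin. Exact circular
orbits are given in Refs.~\cite{cls,tla}, and the spin-induced quadrupole is
included in Refs.~\cite{tla2,rah}. The aligned limit of our formulas can be
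extracted from those works. Bini \textit{et al.} \cite{bfgo} found that a
quadrupole does not change the clock effect in the Schwarzschild metric.

The fourth group studies tilted spins at second order. It includes perturbative
solutions near a circular orbit \cite{singh,bg} and constants of motion for a
body with the quadrupole of a black hole \cite{cdv,rid}.

We know of no earlier formula for the clock effect of a tilted spin beyond first
order, and of no proof that the nonlinear equations have orbits on which it can
be defined. We supply both. One difficulty is that the MP condition admits fast
helical motions \cite{hel}, which make the limit of small spin singular. We
handle them by order reduction, as is done for the Lorentz-Dirac equation
\cite{spohn}, and by shooting between the fixed sets of a reversing symmetry
\cite{dev}. The periods then follow from Whitham's averaged Lagrangian
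\cite{whit}.

Section~II sets up the equations and Section~III constructs the orbits.
Section~IV derives the clock effect, Section~V compares it with known cases, and
Section~VI discusses the spin vector. We use $G=c=1$ and the signature
$(-,+,+,+)$, and we assume $M>0$ and $0\le a\le M$.

\section{The Mathisson-Papapetrou-Dixon equations}

Let $u$ be the four-velocity, $\bm A$ the acceleration and $\bm s=s\bm n$ the
spin per unit mass. Complete $\bm n$ to a right-handed orthonormal frame
$(u,\bm e_1,\bm e_2,\bm n)$. The MP condition is built into the action
\cite{action}
\begin{equation}
\mathcal S=\int\Big[-1+s\,\bm e_2\cdot\frac{D\bm e_1}{d\tau}
+\frac{\kappa}{2}E(\bm s,\bm s)\Big]d\tau,\qquad
E_{\mu\nu}=R_{\mu\alpha\nu\beta}u^\alpha u^\beta. \label{action}
\end{equation}
The pole-dipole particle of Ref.~\cite{vt} has $\kappa=0$. A black hole has
$\kappa=1$.

The covariant variation of the spin term is
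\[
s\int\big[\delta\bm e_2\cdot D\bm e_1-\delta\bm e_1\cdot D\bm e_2
+R_{\mu\nu\rho\sigma}e_2^\mu e_1^\nu\,\delta x^\rho dx^\sigma\big].
\]
Rotations of the frame give the spin equation. Displacements of the worldline,
with $\delta\bm e_i=(\bm e_i\cdot\delta u)u$, give the momentum
$u-\bm s\times\bm A$ and the Mathisson force. Adding the quadrupole term, and
writing $D_F$ for the Fermi-Walker derivative, we get
\begin{equation}
\bm A-\bm s\times D_F\bm A+K\bm A=\bm F,\qquad
D_F\bm s=\kappa\,\bm s\times E\bm s. \label{mpd}
\end{equation}
The force $\bm F=O(s)$ and the matrix $K=O(s^2)$ are polynomials in $\bm s$ with
coefficients analytic in $(x,u)$. For $\kappa=0$ we have $K=0$, and
Eqs.~(\ref{mpd}) are the exact pole-dipole equations with the MP condition.

\subsection{MPD equations for a spinning test particle in a Kerr metric}

In Boyer-Lindquist coordinates put $\eta=t-a\varphi$ and $\zeta=\cos\theta$.
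With $\Sigma=r^2+a^2\zeta^2$ and $\Delta=r^2-2Mr+a^2$, the metric is
\begin{equation}
g=-\frac{\Delta}{\Sigma}(d\eta+a\zeta^2d\varphi)^2
+\frac{1-\zeta^2}{\Sigma}(r^2d\varphi-a\,d\eta)^2
+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{d\zeta^2}{1-\zeta^2}\Big).
\end{equation}
For a constant $w$, let $k=\partial_\eta+w\partial_\varphi$ and
$\mathcal N^2=-k\cdot k$. The observers $k/\mathcal N$ carry a triad
$(\bm e_x,\bm e_y,\bm e_z)$ pointing towards increasing $r,\varphi,\zeta$. We
boost this triad to the particle and refer all components to it.

Let $\chi$ be the azimuth of $\bm s$ about $\bm e_z$. Let $\bm\omega$ be the
angular velocity of the boosted triad, per unit $\eta$, relative to Fermi-Walker
transport. With a dot for $d/d\eta$, the Lagrangian is, up to a total
derivative,
\begin{equation}
L=-\dot\tau+\bm s\cdot\bm\omega+s_z\dot\chi
+\frac{\kappa}{2}E(\bm s,\bm s)\dot\tau. \label{L}
\end{equation}

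We call a motion a \emph{bobbing orbit} if, for some constants $w$ and $\nu$,
the quantities $r$, $\zeta$, $\varphi-w\eta$, $s_z$ and $\chi+\nu\eta$ are
$2\pi$-periodic functions of the phase $\nu\eta$. Brackets denote the average
over this phase. The mean radius is $\av r$, which we write as $r$ when it is a
parameter. The mean coordinate time for one revolution is $2\pi|a+1/w|$. For a
prograde and a retrograde orbit, therefore,
\begin{equation}
t_+-t_-=4\pi a+2\pi\Big(\frac1{w_+}+\frac1{w_-}\Big). \label{clock}
\end{equation}

We measure the tilt $\alpha$ by the action variable conjugate to the precession
phase,
\begin{equation}
\sa=s\cos\alpha=-\frac{\partial\av L}{\partial\nu},\qquad \st^2=s^2-\sa^2.
\label{spar}
\end{equation}
The derivative is taken with $w$ and the periodic functions held fixed. At
leading order $\sa=s_z$, so $\sa>0$ means that the spin points along the angular
momentum of the source. A constant shift of $r$ is an admissible variation.
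Hence every bobbing solution obeys
\begin{equation}
\av{\partial L/\partial r}=0. \label{balance}
\end{equation}

Throughout the paper we use
\begin{gather}
\mu=M/r^3,\qquad D=\Delta/r^2,\qquad b=r^2w-a,\qquad \epsilon=\mu-w^2,\nonumber\\
f=1-2M/r+2aw-r^2w^2,\qquad h=wf-b\epsilon,\qquad \lambda=h/\sqrt f.
\end{gather}
They satisfy $\Delta=r^2f+b^2$. With a prime for $r\partial_r$ at fixed $w$,
\begin{equation}
f'=2r^2\epsilon,\qquad \mu'=\epsilon'=-3\mu,\qquad b'=2r^2w,\qquad h'=3\mu b.
\label{rules}
\end{equation}

\subsection{Equations for a spinless test particle}

Circular equatorial geodesics have $\epsilon=0$, so Eq.~(\ref{clock}) gives
$4\pi a$. A parallel transported vector turns relative to the triad with proper
frequency $\omega_s=\sqrt\mu$. The proper epicyclic frequencies are \cite{ms}
\begin{equation}
\omega_r^2=\mu\Big(1-\frac{3b^2}{r^2f}\Big),\qquad
\omega_\theta^2=\mu\Big(1+\frac{3b^2}{r^2f}\Big).
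\end{equation}
Since $\sqrt{Mr}>a$, we have $b\ne0$. Outside the innermost stable circular
orbit (ISCO) we have $\omega_r^2>0$. It follows that
\begin{equation}
0<\omega_r<\omega_s<\omega_\theta<\sqrt2\,\omega_s. \label{nonres}
\end{equation}
Thus neither epicyclic frequency is an integer multiple of $\omega_s$ at any
stable radius.

\section{Exact orbits for spinning test particles}

\begin{theorem}
Fix $\kappa$, a sense of revolution, a radius $r$ outside the ISCO of that
sense, and an integer $N\ge4$.

(i) There is a family of bobbing motions with mean radius $r$, called the
reference orbits, for which $w$ is analytic in $(\sa,\st^2)$ near zero. They
reduce to the circular geodesic at $s=0$ and satisfy Eqs.~(\ref{mpd}) up to
$O(s^{N+2})$.

(ii) Fix $\alpha\in(0,\pi)$. There is a set $\mathcal B$ of spin values, whose
measure in $(0,s_0)$ is $O(s_0^2)$, with the following property. For every small
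$s\notin\mathcal B$, Eqs.~(\ref{mpd}) have an exact bobbing solution with mean
radius $r$. Its position, velocity, acceleration and spin over one cycle, and
its values of $w$ and $\sa$, differ from those of the reference orbit by
$O(s^N)$.

(iii) For small $s\in\mathcal B$, an exact solution follows the reference orbit
within $O(s^N)$ for any fixed number of cycles.
\end{theorem}

\emph{Proof.} \textbf{Symmetries.} The equations are invariant under the
reflection $(\zeta,s_x,s_y)\to-(\zeta,s_x,s_y)$. They are also invariant under
the reversal $(t,\varphi,\tau)\to-(t,\varphi,\tau)$, which changes the signs of
$u^r,u^\zeta,s_y,A_y$. Suppose that
\begin{equation}
u^r=u^\zeta=s_y=A_y=0 \label{fix}
\end{equation}
at $\tau=0$ and at $\tau=T/2$. By uniqueness, the solution is symmetric about
both instants. It is then periodic with proper period $T$, up to a translation
in $t$ and $\varphi$.

\textbf{Order reduction.} Starting from $\bm A=0$, iterate the map
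$\bm A\mapsto\bm F-K\bm A+\bm s\times D_F\bm A$. At each step evaluate $D_F$ with
the current acceleration and the spin equation. Each step fixes one more power
of $\bm s$, so the iteration defines a formal power series. Let
$\bm A_*(x,u,\bm s)$ be its truncation at degree $N+1$.

The \emph{reduced system} consists of $\bm A=\bm A_*$ and the spin equation. It
is analytic at $\bm s=0$ and has both symmetries. Its solutions satisfy
Eqs.~(\ref{mpd}) up to $O(s^{N+2})$. By the reversal symmetry, the first three
conditions in (\ref{fix}) imply $A_{*y}=0$.

\textbf{Reference orbits.} Start the reduced system with $u^r=u^\zeta=0$,
$\bm s=(\sigma_x,0,\sigma_z)$ and $\zeta=\sigma_x\hat\zeta$. Describe the initial
radius and azimuthal velocity by an epicyclic amplitude and a guiding radius.
These two numbers, $T$ and $\hat\zeta$ are the unknowns. We impose
\begin{equation}
u^r(T/2)=0,\qquad \av r=r,\qquad
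\frac{s_y(T/2)}{\sigma_x}=0,\qquad \frac{u^\zeta(T/2)}{\sigma_x}=0, \label{shoot}
\end{equation}
with the mean taken over $[0,T/2]$. By the reflection symmetry, the left sides
are analytic in $(\sigma_z,\sigma_x^2)$.

At $\sigma_x=\sigma_z=0$ the worldline is a geodesic, $\bm s/\sigma_x$ is
parallel transported, and $\zeta/\sigma_x$ is an oscillator driven at frequency
$\omega_s$. Equations~(\ref{shoot}) are then solved by the circular geodesic,
$T=2\pi/\omega_s$, and the $\hat\zeta$ for which no free oscillation is present.
The Jacobian there is triangular. Its diagonal entries are nonzero multiples of
\[
\sin(\pi\omega_r/\omega_s),\qquad 1,\qquad \omega_s,\qquad
\sin(\pi\omega_\theta/\omega_s),
\]
and none vanishes, by (\ref{nonres}). The implicit function theorem gives a
unique solution, analytic in $(\sigma_z,\sigma_x^2)$.

By uniqueness, the orbit with $\sigma_x=0$ is circular and equatorial. Hence the
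oscillations of $r$ and $\varphi-w\eta$ are $O(\sigma_x^2)$. The vector
$(s_x,s_y)/\sigma_x$ is analytic and nonzero, so $\sa$ is analytic. It has the
form $\sa=\sigma_z+O(\sigma_x^2)$, which gives $\st^2=\sigma_x^2[1+O(s)]$. We may
therefore use $(\sa,\st^2)$ as analytic parameters. This proves (i).

\textbf{Helical motion.} In the exact equations write $\bm A=\bm A_*+\bm e$.
Because $\bm A_*=O(s)$,
\begin{equation}
\bm e-\bm s\times D_F\bm e+\tilde K\bm e=O(s^{N+2}),\qquad \tilde K=O(s^2).
\end{equation}
The component along $\bm n$ determines $\bm e\cdot\bm n$ algebraically. Let
$\xi$ be the transverse part of $\bm e$, written as a complex number in the
polar and azimuthal unit vectors at $\bm n$. These are well defined because
$0<\alpha<\pi$. The transverse components give
\begin{equation}
\frac{d\xi}{d\tau}=-i\Big(\frac1s+\Omega\Big)\xi+O(s|\xi|+s^{N+1}), \label{xi}
\end{equation}
where $\Omega$ is the real and bounded rotation rate of that basis about
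$\bm n$.

The large coefficient in Eq.~(\ref{xi}) is purely imaginary. If
$|\xi(0)|\le s^N$, Gronwall's inequality gives $\bm e=O(s^N)$ on bounded
intervals. The variables $(x,u,\bm n)$ then stay within $O(s^N)$ of the reduced
solution with the same data. Taking $\xi(0)=0$ proves (iii). We also obtain
\begin{equation}
\xi(T/2)=e^{-i\Theta_h}\xi(0)+O(s^{N+1}),\qquad
\Theta_h=\int_0^{T/2}\Big(\frac1s+\Omega\Big)d\tau. \label{phase}
\end{equation}
Where the first three conditions in (\ref{fix}) hold, the fourth is
$\mathrm{Im}\,\xi=0$.

\textbf{Closing the orbit.} Give $\bm n(0)$ its reference value and take
$\xi(0)=\xi_0$ real. Let $P$ collect the two in-plane data, $\zeta(0)$ and $T$.
Let
\[
\Gamma(P,\xi_0)=\big(u^r(T/2),\ \av r-r,\ u^\zeta(T/2),\ n_y(T/2)\big)
\]
for the exact equations. Let $\Gamma_*(P)$ be the same map for the reduced
system, with zero $P_*$ and Jacobian $J$ at that zero. At $s=0$ the matrix $J$ is
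again triangular, with last diagonal entry proportional to $\sin\alpha$. So
$J^{-1}$ is bounded for small $s$.

Let $\Theta_*$ be the value of $\Theta_h$ on the reference orbit. On the set
$|P-P_*|\le C_1s^N$, $|\xi_0|\le s^N$, consider the continuous map
\begin{equation}
(P,\xi_0)\mapsto\Big(P-J^{-1}\Gamma(P,\xi_0),\ \
\xi_0+\frac{\mathrm{Im}\,\xi(T/2)}{\sin\Theta_*}\Big).
\end{equation}
We have $\Gamma=\Gamma_*+O(s^N)$, with a constant independent of $C_1$. For
large $C_1$ the first component therefore stays in its range. Also
$\Theta_h=\Theta_*+O(s^{N-1})$. By Eq.~(\ref{phase}), the second component is
$O(s^{N+1})/|\sin\Theta_*|$. It stays in its range if $|\sin\Theta_*|\ge C_2s$
with $C_2$ large. Brouwer's theorem then gives a fixed point. It satisfies
(\ref{fix}) at both ends and is the required solution.

Finally, $\Theta_*(s)$ equals $T_*(s)/(2s)$ plus an analytic function of $s$, so
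$|d\Theta_*/ds|$ is of order $s^{-2}$. The set
$\mathcal B=\{s:|\sin\Theta_*|<C_2s\}$ consists of intervals of length
$O(l^{-3})$, one for each large integer $l$, located at $s$ of order $1/l$. Their
total length below $s_0$ is $O(s_0^2)$. This proves (ii). \hfill$\square$

From now on, periods refer to the solutions of Theorem~1. For $s\in\mathcal B$
they are averages over one cycle. For $\alpha=0$ or $\pi$ the exact orbits are
circles, Eq.~(\ref{balance}) is the only nontrivial equation, and no spin values
are excluded.

\section{Gravitomagnetic clock effect for spinning test particles}

\subsection{Period of a pole-dipole particle}

Define
\begin{equation}
\Lambda=3\mu+\epsilon-\frac{r^2\epsilon^2}{f},\qquad
\Pi=b^2\Lambda+2ab\epsilon,\qquad H=6\mu a\Big(f+\frac{2b^2}{r^2}\Big).
\end{equation}
Let $\delta(r,w,s)$ be the root of the quadratic equation
\begin{equation}
\Big(\delta+\frac{sDh\Lambda}{f}\Big)(\Pi-r^2\delta)
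+s\Big(H\delta+\frac{a^2\epsilon^2Dh}{f}\Big)=0 \label{disp}
\end{equation}
that vanishes at $s=0$. It is simple and analytic near a geodesic, where
$\Pi=3\mu b^2\neq0$. Put
\begin{equation}
\hat\nu(r,w,s)=\lambda\sqrt{1+\delta/\lambda^2},\qquad
\mathcal Q(r,w,s)=\frac{\lambda-\hat\nu}{2s}.
\end{equation}

\begin{theorem}
For $\kappa=0$, the orbits of Theorem~1 satisfy
\begin{equation}
\frac{\partial}{\partial r}\Big[-\sqrt f+\sa\lambda
+\st^2\,\mathcal Q(r,w,\sa)\Big]=O(\st^4)+O(s^N). \label{kepler}
\end{equation}
The derivative is taken at fixed $w,\sa,\st$. The constant in $O(\st^4)$ is
independent of $\alpha$.
\end{theorem}

The left side has a simple zero in $w$ near each geodesic value. So
Eq.~(\ref{kepler}) determines each period separately, to the same accuracy, and
it also covers two particles with different spins.

\emph{Proof.} As $N$ grows, the Taylor coefficients of the reference orbits
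stabilize. They define a formal series in $(\sigma_x,\sigma_z)$ that solves
Eqs.~(\ref{mpd}) and hence obeys Eq.~(\ref{balance}). We evaluate that identity
through order $\sigma_x^2$, as a formal Laurent series in $\sigma_z$. In this
proof $s$ carries the sign of $\sigma_z$.

The oscillations of $r$ and $\varphi-w\eta$ are $O(\sigma_x^2)$. To this order
they enter linearly with constant coefficients, and they average to zero. We
therefore need $L$ only at constant $r$ with $\varphi=w\eta$, to second order in
$\zeta,s_x,s_y$.

\textbf{The quadratic Lagrangian.} From the metric,
\begin{align*}
\mathcal F&\equiv\Sigma\mathcal N^2=\Delta(1+aw\zeta^2)^2-(1-\zeta^2)b^2,\\
\mathcal G&\equiv\Sigma\,k\cdot\partial_\varphi
=(1-\zeta^2)r^2b-a\Delta\zeta^2(1+aw\zeta^2).
\end{align*}
With $j=h+3\mu b=w+aw^2-2a\mu$ and $\Phi=r^2w^2f+(3\mu-\epsilon)b^2$, these give
\[
\mathcal N^2=f+\Phi\zeta^2+O(\zeta^4),\qquad
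\frac{\mathcal G}{\mathcal F}=\frac bf-\frac{\Delta j}{f^2}\zeta^2+O(\zeta^4).
\]
The observers $k/\mathcal N$ move rigidly, so their triad rotates with their
vorticity $\bm W$. Its nonzero components are
\[
\mathcal NW_z=\frac{\mathcal F^{3/2}\,\partial_r(\mathcal G/\mathcal F)}
{2\Sigma^2\sqrt{1-\zeta^2}},\qquad
\mathcal NW_x=-\frac{\mathcal F^{3/2}\,\partial_\zeta(\mathcal G/\mathcal F)}
{2\Sigma^2\sqrt\Delta}.
\]
On the equator the observers have radial acceleration
$A_0=\sqrt\Delta\,\epsilon/f$, and $\nabla_{\bm e_z}\bm e_x=c_0\bm e_z$ with
$c_0=\sqrt\Delta/r^2$. Also $\nabla_{\bm e_z}\bm e_y=-W_xk/\mathcal N$. Boosting
along $\bm e_z$ with speed $r\dot\zeta/\sqrt f$ gives, up to cubic terms,
\[
\omega_x=\mathcal NW_x=X\zeta,\qquad
\omega_y=r(A_0-c_0)\dot\zeta=Y\dot\zeta,\qquad
\omega_z=\mathcal NW_z=\lambda+Z\zeta^2,
\]
where
\begin{gather}
X=j\sqrt{D/f},\qquad Y=-\sqrt D\,(1-r^2\epsilon/f),\nonumber\\
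Z=\frac{\lambda}{2}\Big(\frac{3\Phi}{f}+1-\frac{a^2}{r^2}\Big)
-\frac1{\sqrt f}\Big[\Big(1-\frac Mr\Big)j+3a\mu D-\frac{2\Delta j\epsilon}{f}\Big].
\end{gather}
Since $s_z=s-(s_x^2+s_y^2)/(2s)+\cdots$, we obtain
$L=-\sqrt f+s(\lambda+\dot\chi)+L_2+\cdots$ with
\begin{equation}
L_2=\frac{r^2\dot\zeta^2-\Phi\zeta^2}{2\sqrt f}+sZ\zeta^2+Xs_x\zeta+Ys_y\dot\zeta
-\frac{\lambda(s_x^2+s_y^2)+s_x\dot s_y-s_y\dot s_x}{2s}. \label{L2}
\end{equation}

\textbf{The precession mode.} At first order in $\sigma_x$ the motion solves a
linear system with constant coefficients. By (\ref{nonres}) and (\ref{fix}) it
is a single harmonic,
\[
\zeta=\zeta_0\cos\nu\eta,\qquad s_x=p\cos\nu\eta,\qquad s_y=-q\sin\nu\eta.
\]
With $U=(\Phi-r^2\nu^2)/\sqrt f-2sZ$,
\begin{equation}
4\av{L_2}=-U\zeta_0^2+2\zeta_0(Xp+\nu Yq)-\frac{\lambda(p^2+q^2)-2\nu pq}{s}.
\label{form}
\end{equation}
The vector $(\zeta_0,p,q)$ lies in the kernel of this quadratic form. Its
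determinant vanishes when
\begin{equation}
(\nu^2-\lambda^2)\big[U+sY(2X+\lambda Y)\big]+s\lambda(X+\lambda Y)^2=0.
\label{det}
\end{equation}
The coefficients satisfy
\begin{gather}
\Phi-r^2\lambda^2=\Pi,\qquad X+\lambda Y=\sqrt{D/f}\,(b\Lambda+a\epsilon),\qquad
(b\Lambda+a\epsilon)^2=\Lambda\Pi+a^2\epsilon^2,\nonumber\\
\sqrt f\,\big[Y(2X+\lambda Y)-2Z\big]=H-h\Delta\Lambda/f. \label{ident}
\end{gather}
The first three follow from $h=wf-b\epsilon$. For the last one, set $r=1$ and use
\[
a=w-b,\qquad D=f+b^2,\qquad 1-M=f+2bw+\epsilon,\qquad
1-a^2=f+2\epsilon+4bw-b^2.
\]
After substituting $j=h+3\mu b$, the terms with a factor $h$ add up to
$-h(D\Lambda+6\mu b^2)/f$. The others add up to
$6\mu(wf+3b^2w-bf-2b^3-b^3\epsilon/f)$. Their sum is the stated expression.

By Eqs.~(\ref{ident}), Eq.~(\ref{det}) is Eq.~(\ref{disp}) with
$\delta=\nu^2-\lambda^2$. At zero spin $\nu=\lambda$, so the relevant root is
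$\nu=\hat\nu(r,w,s)$.

\textbf{Radial balance.} Up to $O(\sigma_x^4)$, Eqs.~(\ref{spar}) and
(\ref{balance}) read
\[
s-\sa=\partial_\nu\av{L_2},\qquad
\partial_r(-\sqrt f+s\lambda)+\partial_r\av{L_2}=0.
\]
Differentiate the kernel condition for (\ref{form}) along the simple root
$\hat\nu$, and contract with $(\zeta_0,p,q)$. This gives
$\partial_r\av{L_2}=-(\partial_r\hat\nu)\,\partial_\nu\av{L_2}$. Therefore
\[
\partial_r\big[-\sqrt f+\sa\lambda+(s-\sa)(\lambda-\hat\nu)\big]=O(\sigma_x^4),
\]
where $s-\sa=\st^2/(2\sa)+O(\sigma_x^4)$ is held fixed in the derivative.

On the reference orbits, the left side of Eq.~(\ref{kepler}) is analytic in
$(\sa,\st^2)$. We have shown that its Taylor coefficients of $\sa^i$ and
$\sa^i\st^2$ vanish through total degree $N$. It is thus $O(\st^4)+O(s^{N+1})$
for all tilts, large or small. Passing to the exact solution changes it by
$O(s^N)$. \hfill$\square$

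\subsection{Difference of the two periods}

\begin{theorem}
Let two particles revolve in opposite senses with the same $s$, $\alpha$ and
$\kappa$, and with the same mean radius $r$ outside the retrograde ISCO. Then
\begin{equation}
t_+-t_-=4\pi a+6\pi\sa+\frac{12\pi a}{r^2}
\Big[(\kappa-1)\sa^2-\frac{\kappa}{2}\st^2\Big]+O(s^3). \label{main}
\end{equation}
For $\kappa=0$,
\begin{equation}
t_+-t_-=4\pi a+6\pi\sa-\frac{12\pi a}{r^2}\sa^2
+\frac{2\pi}{r^2}\big(c_\parallel\sa^3+c_\perp\sa\st^2\big)+O(s^4). \label{third}
\end{equation}
In units $r=1$, with $D=1-2M+a^2$ and $\ell=M-a^2$, the dimensionless
coefficients are
\begin{align}
c_\parallel&=3M+18a^2+\frac92\sum_\pm\frac{wb^3}{f},\label{cpar}\\
c_\perp&=\frac92\ell-\frac{21}2D-\frac{33a^2D}{2\ell}
+\frac{12a^2D^2(2M-a^2)}{\ell^3}
+\frac{27D}{32}\sum_\pm\frac{b(4af-wD)}{f^2}.\label{cperp}
\end{align}
The sums run over $w=\pm\sqrt M$, with $b=w-a$ and $f=1-3M+2aw$.
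\end{theorem}

\emph{Proof.} \textbf{The case $\kappa=0$.} Expanding the root of
Eq.~(\ref{disp}) gives $\mathcal Q=Q+sR+O(s^2)$, where
\begin{equation}
Q=\frac{D}{4\sqrt f}\Big(\Lambda+\frac{a^2\epsilon^2}{\Pi}\Big),\qquad
R=\frac{Q^2}{\lambda}-\frac{QH}{\Pi}+O(\epsilon^2).
\end{equation}
We differentiate with Eqs.~(\ref{rules}) and then set $r=1$, so that $\mu=M$ and
$D'=2\ell$. The result is $\sqrt f\,Q'=\mu q_0+\epsilon q_1+O(\epsilon^2)$ and
$\sqrt f\,R'=\mu\rho+O(\epsilon)$, with
\begin{align*}
q_0&=\tfrac32(\ell-2D),\qquad
q_1=\frac\ell2+\frac{3\mu D}{4f}-\frac{a^2D}{2b^2},\\
\rho&=\frac{9wD}{16f}\Big(4\ell-8D-\frac{3wbD}{f}\Big)
-\frac{3a}2\Big[\Big(\frac D{b^2}+1\Big)(2\ell-5D)-\frac{2D^2w}{b^3}
+\frac{2D(w+2a)}{b}\Big].
\end{align*}
Since $\epsilon=O(s)$, Eq.~(\ref{kepler}) becomes
\begin{equation}
\epsilon\Big(1+\frac{\sa h}{f}\Big)=3\mu b\sa+(\mu q_0+\epsilon q_1)\st^2
+\mu\rho\,\sa\st^2+O(s^4). \label{eps}
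\end{equation}
Use $h/f=w-b\epsilon/f$ and $w^2=\mu-\epsilon$, and eliminate $\epsilon$ by
iteration. This gives
\begin{equation}
1-\frac{w^2}{\mu}=\beta_1w+\beta_0+\Psi(w)+O(s^4), \label{quad}
\end{equation}
where
\begin{gather*}
\beta_1=3\sa+3a\sa^2,\qquad \beta_0=-3a\sa-3\mu\sa^2+q_0\st^2,\\
\Psi=\mu b\Big(12+\frac{9b^2}{f}\Big)\sa^3+(\rho-wq_0+3bq_1)\sa\st^2.
\end{gather*}
Without $\Psi$, Eq.~(\ref{quad}) is a quadratic equation for $1/w$. The cubic
term $\Psi$ shifts each root by $\Psi/(2w)$. Hence
\begin{equation}
\frac1{w_+}+\frac1{w_-}=\frac{\beta_1}{1-\beta_0}+\sum_\pm\frac{\Psi}{2w}+O(s^4).
\label{vieta}
\end{equation}
The first term is $3\sa-6a\sa^2+(18a^2-9\mu)\sa^3+3q_0\sa\st^2+O(s^4)$. For the
second we use
\begin{gather*}
\sum_\pm\frac bw=2,\qquad \sum_\pm\frac1b=\frac{2a}\ell,\qquad
\sum_\pm\frac1{wb}=\frac2\ell,\\
\sum_\pm\frac1{wb^2}=\frac{4a}{\ell^2},\qquad
\sum_\pm\frac1{b^3}=\frac{2a(3M+a^2)}{\ell^3}.
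\end{gather*}
The coefficient of $\sa^3$ is then Eq.~(\ref{cpar}). The coefficient of
$\sa\st^2$ is
\[
\frac92\ell-6D-\frac{33a^2D}{2\ell}+\frac{12a^2D^2(2M-a^2)}{\ell^3}
+\frac{9D}{32}\sum_\pm\Big[\frac{4(wb+\ell-2D)}{f}-\frac{3wbD}{f^2}\Big].
\]
On a geodesic $wb+\ell-2D=3ab-2f$, and this reduces to Eq.~(\ref{cperp}).
Equation~(\ref{clock}) now gives Eq.~(\ref{third}).

\textbf{The quadrupole.} The terms with $\kappa$ change the worldline and the
spin, as functions of the phase, only at order $s^2$. The first-order motion is
therefore that of Eq.~(\ref{form}),
\begin{equation}
p=q=\st,\qquad \nu=w\sqrt f,\qquad \zeta_0=\st\sqrt D/b. \label{first}
\end{equation}
The oscillating parts of $s_z$ and $\dot\chi$ are $O(s^2)$ and $O(s)$, so
$s_z\dot\chi$ contributes $\av{s_z}+O(s^3)$ to Eq.~(\ref{spar}). The two terms of
Eq.~(\ref{L2}) that contain $\dot\zeta$ contribute
$-r^2\nu\zeta_0^2/(2\sqrt f)-qY\zeta_0/2$. Thus, for every $\kappa$,
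\begin{equation}
\sa=\av{s_z}-\frac{aD\st^2}{2b^2}+O(s^3). \label{meanspin}
\end{equation}
At fixed $\sa$ and $\st$, the only new second-order term in
Eq.~(\ref{balance}) is then the radial derivative of the quadrupole term itself.

The tensor $E$ is trace-free. On an equatorial circle
$E_{zz}=\mu[1+3b^2/(r^2f)]$. The quadrupole term therefore averages to
$\tfrac\kappa2\sqrt f\,E_{zz}(\sa^2-\st^2/2)$. By Eqs.~(\ref{rules}), it adds
\[
\frac{3\kappa}{2}\Big(\sa^2-\frac{\st^2}{2}\Big)(4wb-f-5b^2)
=\frac{3\kappa}{2}\Big(\sa^2-\frac{\st^2}{2}\Big)(4aw-1+2M-5a^2)+O(s^3)
\]
to the right side of Eq.~(\ref{quad}). So $\beta_1$ gains
$6\kappa a(\sa^2-\st^2/2)$. The change in $\beta_0$ affects Eq.~(\ref{vieta})
only at third order. This proves Eq.~(\ref{main}). \hfill$\square$

\section{Comparison for spinless and spinning test particles}

The first two terms of Eq.~(\ref{main}) are known \cite{cm,bfg,far}, up to the
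sign convention for the spin. Mashhoon and Singh \cite{ms} instead start both
particles on one circle with geodesic velocities. To leading order in $a$, their
mean radii are displaced by $\pm3\sa\sqrt{M/r}\,(r-2M)/(r-6M)$. Adding the
resulting change of the Kepler periods to our $6\pi\sa$ gives
$24\pi\sa(r-3M)/(r-6M)$, which is the spin term of their Eq.~(61).

Equation~(\ref{disp}) passes two checks at finite spin. For $a=0$ it factorizes,
and its second root is $\nu^2=w^2$. This is a rigid tilt of the orbit, as
spherical symmetry requires. For $M=0$, the helical solution has $s=-f/h$, and
the two roots are $\nu^2=0$ and $\nu^2=w^2$. These are a translation and a
rotation of the helix.

The second-order term of Eq.~(\ref{main}) does not contain $M$, although no
weak-field expansion was made. For a black hole with aligned spin it vanishes,
so that
\begin{equation}
t_+-t_-=4\pi a+6\pi\sa+O(s^3)\qquad(\kappa=1,\ \st=0)
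\end{equation}
at every admissible radius. For any other aligned body, this term measures
$\kappa-1$ when $a\neq0$. It vanishes for $a=0$, in agreement with
Ref.~\cite{bfgo}.

For a pole-dipole particle the transverse spin first enters at third order. Far
from the source $c_\parallel\to0$, while
\begin{equation}
c_\perp\to-\frac{21}{2}+\frac{24a^2}{M^2}.
\end{equation}
The tilt therefore gives the leading cubic correction there, and its sign
changes at $a=\sqrt7M/4$.

The orbit of Ref.~\cite{vt} has $a=M$ and $r=10M$, outside the retrograde ISCO
at $9M$. Equations~(\ref{cpar}) and (\ref{cperp}) give $c_\parallel=0.66$ and
$c_\perp\simeq10.59$, so
\begin{equation}
\frac{t_+-t_-}{2\pi}\simeq 2M+3\sa-0.06\frac{\sa^2}{M}
+\frac{0.0066\,\sa^3+0.1059\,\sa\st^2}{M^2}.
\end{equation}
Reference~\cite{vt} does not state the mass that converts its value into
seconds, so we make no direct comparison with that number.

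\section{Results for the spin vector}

By Eq.~(\ref{first}), the spin precesses about $\bm e_z$ while the particle bobs
with amplitude $r\st\sqrt D/|b|$, as found at first order in
Refs.~\cite{tan,ms}. This bobbing is driven by the spin-curvature force and is
distinct from the helical motion. Theorem~1 shows that it survives in the
nonlinear equations, and that the helical part of the acceleration can be made
smaller than any chosen power of $s$.

Beyond first order the definition of the tilt matters, because $s_z$ oscillates.
We have used the action variable (\ref{spar}). If the two particles instead
share the value of $\av{s_z}$, Eqs.~(\ref{eps}) and (\ref{meanspin}) give the
conversion. One replaces $\sa$ by $\av{s_z}$ in Eq.~(\ref{main}) and adds
\begin{equation}
-\frac{3\pi aD\,\st^2}{Mr-a^2}.
\end{equation}

\section{Conclusions}

We have constructed exact solutions of the MPD equations with the MP condition
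near every stable circular equatorial Kerr orbit and for every spin orientation.
On them the clock effect is given by Eq.~(\ref{main}) for any spin-induced
quadrupole, and by Eq.~(\ref{third}) for a pole-dipole particle. In the
pole-dipole case, Eq.~(\ref{kepler}) extends the result to all orders in $\sa$.
All these formulas are exact in the mass and rotation of the source.

The results have three limits. They hold for sufficiently small spin, and we
have not estimated the threshold. For spins in the thin set $\mathcal B$, we
have shown that the orbit closes only up to $O(s^N)$. Finally, the cubic
coefficients are those of the pole-dipole equations with the MP centroid. A
realistic body also has quadrupole and octupole contributions at that order.
Computing them from the same averaged Lagrangian is the natural next step.

\end{document}
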